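\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\title{Optimal estimates of the Hopf degree of fractional Sobolev mappings}
\author{Claude}
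\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the Hopf degree estimate of Schikorra and Van Schaftingen for maps $f:\S^3\to\S^2$ when $s<1$ is close to $1$. With $p=3/s$,
\[
|\deg_H f|\le\Bigl(\frac{(p-1)(p-3)}{2^p\pi^4p}\Bigr)^{\frac43}[f]_{W^{s,p}}^{\frac4s},
\]
and the Hopf fibration is the only nonconstant extremal up to M\"obius transformations. This inequality is false for $s\le\frac3{14}$. We also prove that for maps from $\S^{4n-1}$ to $\R^{2n+1}$ the critical seminorm controls Whitehead's integral exactly when $s>\frac{2n}{2n+1}$. The proofs use a regularization with asymptotically no loss, the curl--Sobolev inequality of Wang and Zhang, and iterated integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Optimal Brouwer degree estimates}
The degree of a smooth map $f:\S^n\to\S^n$ is controlled by each of the M\"obius invariant seminorms
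\[
[f]_{W^{s,\frac ns}}=\Bigl(\int_{\S^n}\int_{\S^n}\frac{|f(x)-f(y)|^{n/s}}{|x-y|^{2n}}\dif x\dif y\Bigr)^{\frac sn},\qquad 0<s<1,
\]
and by $[f]_{W^{1,n}}=\|Df\|_{L^n}$. Indeed, by \cite[Theorem 0.6]{BBM05},
\begin{equation}\label{eq:deg}
|\deg f|\le C(n,s)\,[f]_{W^{s,\frac ns}}^{\frac ns}.
\end{equation}
For $n=1$, Martino, Mazowiecka and Schikorra showed that the identity gives the best constant in \eqref{eq:deg}, first for $s$ near $\frac12$ \cite{MMSa} and then for $\frac14<s<1$ \cite{MMSb}. It does not when $s<\frac18$ \cite{MMSa}.

For maps $f:\S^n\to\R^{n+1}$ and $n$-forms $\omega$ there is a purely analytic version of \eqref{eq:deg},
\begin{equation}\label{eq:dega}
\Bigl|\int_{\S^n}f^*\omega\Bigr|\le C(n,s)\,\|d\omega\|_{L^\infty}\|f\|_{L^\infty}^{n+1-\frac ns}[f]_{W^{s,\frac ns}}^{\frac ns},
\end{equation}
whose exact range is $s\ge\frac n{n+1}$; see \cite{SY99,BN11,SVS}. We study the same two questions, the best constant and the analytic threshold, for the Hopf degree.

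\subsection*{Optimal Hopf degree estimates}
The \emph{helicity} of an exact $2n$-form $B=d\eta$ on $\S^{4n-1}$ is $\Hel(B)=\int\eta\wedge B$. Whitehead's formula \cite{W47} for $f:\S^{4n-1}\to\S^{2n}$ reads
\[
\deg_Hf=|\S^{2n}|^{-2}\,\Hel(f^*\omega_{\S^{2n}}),
\]
where $\omega_{\S^{2n}}$ is the Riemannian volume form. Schikorra and Van Schaftingen \cite[Theorem 1.1]{SVS} proved that
\begin{equation}\label{eq:SVS}
|\deg_Hf|\le C(n,s)\,[f]_{W^{s,\frac{4n-1}s}}^{\frac{4n}s}\qquad\text{for }1-\tfrac1{4n}\le s\le1,
\end{equation}
and that the power cannot be lowered. The case $s=1$ goes back to Rivi\`ere \cite{R98}, and other rational homotopy invariants are treated in \cite{PS}.

Regard $\S^3$ as the unit quaternions and $\S^2$ as the imaginary ones. The Hopf fibration is $h(x)=x\qi\bar x$, and we orient $\S^3$ so that $\deg_Hh=1$. Rivi\`ere showed that $h$ locally minimizes $\int|Df|^3$ and conjectured that it does so globally in its homotopy class. Wang and Zhang \cite{WZ} recently proved this, and found the best constant in \eqref{eq:SVS} for $n=s=1$. Their result rests on a sharp bound for $\Hel(B)$ by $\|B\|_{L^{3/2}}^2$. For $s<1$ the seminorm of $f$ controls no Lebesgue norm of $f^*\omega_{\S^2}$, and to our knowledge the best constant was not known for any such $s$.

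Our main result gives the best constant, the extremals and a stability estimate for $s$ close to $1$. Let $\Mob$ be the group of M\"obius transformations of $\S^3$, of either orientation, and set
\[
\delta(f)=\inf_{\phi\in\Mob}\|f\circ\phi-h\|_{L^2(\S^3)}.
\]

\begin{theorem}\label{th:main}
There exist $s_0\in(0,1)$ and $c>0$ such that for $s\in(s_0,1)$, $p=3/s$, and every smooth $f:\S^3\to\S^2$,
\begin{equation}\label{eq:main}
|\deg_H f|\le\Bigl(\frac{(p-1)(p-3)}{2^p\pi^4p}\Bigr)^{\frac43}[f]_{W^{s,p}}^{\frac4s}.
\end{equation}
Equality holds if and only if $f$ is constant or $f=h\circ\phi$ with $\phi\in\Mob$. More precisely,
\begin{align}
[f]_{W^{s,p}}^p&\ge\bigl(1+c\,\delta(f)^2\bigr)\,[h]_{W^{s,p}}^p\,|\deg_Hf|^{\frac34},\label{eq:stab}\\
[f]_{W^{s,p}}^p&\ge(1+c)\,[h]_{W^{s,p}}^p\,|\deg_Hf|^{\frac34}\qquad\text{if }|\deg_Hf|\ge2.\label{eq:gap}
\end{align}
\end{theorem}

We write $p=3+\eps$ and normalize the energy as in \cite{BBM01}, by $\E_\eps(f)=\eps[f]_{W^{3/p,p}}^p$. Lemma~\ref{la:h} gives
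\begin{equation}\label{eq:Eh}
[h]_{W^{3/p,p}}^p=\frac{2^p\pi^4p}{(p-1)(p-3)},\qquad\lim_{\eps\to0}\E_\eps(h)=12\pi^4.
\end{equation}
As in \cite{MMSa}, we combine a compactness statement with a local one. Here the limit $\eps\to0$ is singular, and the compactness statement has to cover sequences of unbounded degree and energy.

\begin{proposition}\label{pr:comp}
Let $\eps_k\to0^+$ and let $f_k:\S^3\to\S^2$ be smooth maps of Hopf degree $d_k\ne0$ with
\[
\limsup_{k\to\infty}|d_k|^{-\frac34}\E_{\eps_k}(f_k)\le12\pi^4.
\]
Then, along a subsequence, $|d_k|=1$ and $\delta(f_k)\to0$.
\end{proposition}

\begin{proposition}\label{pr:loc}
There is $c_1>0$ such that $\E_\eps(f)\ge\E_\eps(h)+c_1\delta(f)^2$ for every $\eps\in(0,c_1)$ and every smooth $f:\S^3\to\S^2$ with $\delta(f)<c_1$.
\end{proposition}

\begin{proof}[Deducing Theorem~\ref{th:main} from Propositions~\ref{pr:comp} and~\ref{pr:loc}]
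Suppose that there are $\eps_k\to0$ and maps $f_k$ violating \eqref{eq:stab} or \eqref{eq:gap} with $c=1/k$. Since $\delta$ is bounded, Proposition~\ref{pr:comp} applies. Along a subsequence $|d_k|=1$ and $\delta(f_k)\to0$. So it is \eqref{eq:stab} that fails, which contradicts Proposition~\ref{pr:loc}.

Inequality \eqref{eq:main} follows from \eqref{eq:stab} and \eqref{eq:Eh}. If equality holds and $f$ is not constant, then $f\circ\phi_j\to h$ in $L^2$ for some $\phi_j\in\Mob$. A subsequence of $(\phi_j)$ converges either in $\Mob$ or almost everywhere to a constant. The second case is impossible because $f$ is continuous, so $f\in h\circ\Mob$. The converse follows from M\"obius invariance.
\end{proof}

In \cite{SVS}, estimate \eqref{eq:SVS} is derived from a bound on $\Hel(f^*\omega)$ for maps into $\R^{2n+1}$ \cite[Theorem 1.2]{SVS}. This quantity is the generalized Hopf invariant of \cite{HST14}; see \cite{HMS} for H\"older maps. The bound is proved in \cite{SVS} for $s\ge1-\frac1{4n}$, counterexamples are given for $s<\frac{2n}{2n+1}$, and the remaining interval is left open. Our second theorem settles it in every dimension.

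\begin{theorem}\label{th:an}
Let $n\ge1$ and $\frac{2n}{2n+1}<s\le1$. If $f:\S^{4n-1}\to\R^{2n+1}$ is smooth, $\omega$ is a $2n$-form of class $C^1$ on $\R^{2n+1}$ and $f^*\omega=d\eta$, then
\begin{equation}\label{eq:an}
\Bigl|\int_{\S^{4n-1}}\eta\wedge f^*\omega\Bigr|\le C(n,s)\,\|d\omega\|_{L^\infty}^2\,[f]_{\mathrm{BMO}}^{4n+2-\frac{4n}s}\,[f]_{W^{s,\frac{4n-1}s}}^{\frac{4n}s}.
\end{equation}
For $0<s\le\frac{2n}{2n+1}$ and a suitable fixed $\omega$, the left-hand side is unbounded on a bounded subset of $L^\infty\cap W^{s,\frac{4n-1}s}$.
\end{theorem}

Estimate \eqref{eq:an} is the homogeneous counterpart of \eqref{eq:dega}, and it contains \eqref{eq:SVS}. Unlike \eqref{eq:dega}, it fails at the endpoint.

Propositions~\ref{pr:comp} and~\ref{pr:loc} are proved in Section~\ref{s:hopf}, using the regularization of Section~\ref{s:reg}. We prove \eqref{eq:an} in Section~\ref{s:an} and give the counterexamples in Section~\ref{s:sharp}. The last two sections do not depend on \cite{WZ}.

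\begin{remark}
One would like \eqref{eq:main} to hold for all $s\in(0,1)$. This is false: for $s\le\frac3{14}$ the Hopf fibration is not even a local minimizer (Proposition~\ref{pr:unst}). We have not determined the exact range. Our $s_0$ is not explicit, and we do not know whether \eqref{eq:main} holds on all of $[\frac34,1)$.
\end{remark}

\begin{remark}
For $s=1$, the strict inequality in each fixed degree $d\ge2$ is proved in \cite{DGM}. The gap in \eqref{eq:gap} is uniform in both $d$ and $s$.
\end{remark}

\section{Fractional energies and Jacobians}\label{s:reg}

We first compute the energy of maps that factor through $h$. We identify $\mathbb C$ with $\R+\R\qi$.

\begin{lemma}\label{la:h}
If $p>3$ and $g:\S^2\to\S^2$ is smooth, then, with $u=|a-b|^2/4$,
\[
[g\circ h]_{W^{3/p,p}}^p=\frac{\pi^4}4\fint_{\S^2}\fint_{\S^2}|g(a)-g(b)|^p\,\frac{3-u}{u^{5/2}}\dif a\dif b.
\]
In particular, \eqref{eq:Eh} holds.
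\end{lemma}

\begin{proof}
Write $\bar xy=z+w\qj$ with $z,w\in\mathbb C$. Then $|h(x)-h(y)|=2|w|$ and $|x-y|^2=2-2\operatorname{Re}z$. As $y$ runs through its fibre, $z$ runs through the circle of radius $r=\sqrt{1-u}$. Differentiate $\fint_0^{2\pi}(\lambda-r\cos t)^{-1}\dif t=(\lambda^2-r^2)^{-1/2}$ twice at $\lambda=1$. This shows that the mean of $|x-y|^{-6}$ over the fibre is $(3-u)/(16u^{5/2})$. The formula follows, because $|\S^3|=2\pi^2$ and $h$ preserves normalized measure. For \eqref{eq:Eh}, use that $u$ is uniformly distributed in $[0,1]$.
\end{proof}

From now on we pass freely between $\S^3$ and $\R^3\cup\{\infty\}$ by stereographic projection. This preserves $\E_\eps$, the helicity and the $L^{3/2}$ norm of $2$-forms. For a Lipschitz map $g$ into $\S^2$ we set
\[
e(g)=\tfrac12|Dg|^2\ge|g^*\omega_{\S^2}|,\qquad
\kappa=\int_{\S^2}(\theta_2^2+\theta_3^2)^{\frac32}\dif\theta=\frac{3\pi^2}4.
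\]
Equality holds in the first relation exactly where the two largest singular values of $Dg$ agree.

The next proposition replaces $f$ by a Lipschitz map, with no loss in the constant as $\eps\to0$, apart from a remainder that is small in the Lorentz space $L^{3/2,2}$. We mollify at a variable scale and project onto the sphere, a device that comes from \cite{SU82,BBM05}.

\begin{proposition}\label{pr:reg}
There is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and $f:\S^3\to\S^2$ is smooth with $\deg_Hf\neq0$, then there are a Lipschitz map $g:\S^3\to\S^2$ homotopic to $f$ and a measurable set $\Sigma\subset\R^3$ such that
\begin{gather}
\kappa\int_\Sigma e(g)^{\frac32}\le(1+o(1))\,\E_\eps(f),\label{eq:r1}\\
\|e(g)\|_{L^{3/2,2}(\R^3\setminus\Sigma)}\aleq\eps^{\frac16}\,\E_\eps(f)^{\frac23},\label{eq:r2}\\
\min\Bigl\{\osc_{\B}g,\ \fint_{\B}|f-g|\Bigr\}\aleq\eps^{\frac14}\quad\text{for every ball }\B\subset\R^3.\label{eq:r3}
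\end{gather}
The implicit constants are absolute, and $o(1)\to0$ as $\eps\to0$ uniformly in $f$.
\end{proposition}

\begin{proof}
\emph{The scale.} Put
\[
G(x)=\int_{\R^3}\frac{|f(x)-f(y)|^p}{|x-y|^6}\dif y,\qquad E=\int_{\R^3}G=\frac{\E_\eps(f)}\eps.
\]
By \eqref{eq:SVS} we have $1\aleq[f]_{W^{3/4,4}}^4\le2E$, so $E>\eps$ for small $\eps$. Since $G>0$, there is a unique $R(x)>0$ with $\int_{\B_{R(x)}(x)}G=\eps$. The function $R$ is $1$-Lipschitz, so $\rho=\eps R$ is $\eps$-Lipschitz. By the Chebyshev inequality and Fubini's theorem,
\begin{equation}\label{eq:weak}
|\{\rho\le\lambda\}|\le\frac1\eps\int_{\R^3}\int_{\B_{\lambda/\eps}(x)}G(y)\dif y\dif x\aleq\eps^{-5}\lambda^3\,\E_\eps(f).
\end{equation}
For $0<t\le R(x)$ we have
\begin{equation}\label{eq:mo}
\fint_{\B_t(x)}\fint_{\B_t(x)}|f(y)-f(z)|^p\dif y\dif z\aleq\int_{\B_t(x)}G\le\eps.
\end{equation}
Let $m(x)^p$ be the left-hand side for $t=2\rho(x)$. If $y,z\in\B_{2\rho(x)}(x)$, then $\rho(x)\approx\rho(y)$ and $|x-y|+|y-z|\aleq\rho(y)$. For fixed $y$ and $z$, the integral of $\rho(x)^{-9}$ over all such $x$ is therefore at most $C|y-z|^{-6}$. Hence
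\begin{equation}\label{eq:m}
\int_{\R^3}m^p\rho^{-3}\aleq E.
\end{equation}

\emph{The map.} Fix a probability density $\varphi\in C_c^\infty(\B_1(0))$ and set
\[
F(x,t)=\int\varphi(z)f(x+tz)\dif z,\qquad u(x)=F(x,\rho(x)),\qquad g=\frac u{|u|}.
\]
By \eqref{eq:mo}, $1-|F(x,t)|\aleq\eps^{1/4}$ for $0\le t\le\rho(x)$. Normalizing $F(x,\tau\rho(x))$, $0\le\tau\le1$, thus gives a homotopy from $f$ to $g$. Since $\rho(x)\le\rho(0)+\eps|x|$, this homotopy is continuous at infinity, and $|Dg|=O(|x|^{-2})$. So $g$ is Lipschitz on $\S^3$.

Differentiating the kernel gives, with $\rho=\rho(x)$,
\begin{equation}\label{eq:DF}
\rho\,|DF(x,\rho)|+\rho^2\sup_{|y-x|\le\rho}|D_y^2F(y,\rho)|\aleq m(x)\aleq\eps^{\frac14}.
\end{equation}
It follows that both quantities in \eqref{eq:r3} are $O(\eps^{1/4})$ on every ball $\B_{\rho(x)}(x)$. This proves \eqref{eq:r3} for $\B=\B_r(x_0)$ if $r\le\rho(x_0)$. Otherwise $\rho\le2r$ on $\B$. Vitali's lemma then covers $\B$ by balls $\B_{\rho(x_j)}(x_j)$ of total volume at most $C|\B|$, and \eqref{eq:r3} follows by summation.

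\emph{The energy.} By \eqref{eq:DF}, Taylor's formula and $|D\rho|\le\eps$, we have for almost every $x$, all $\theta\in\S^2$ and $0<r<\eps\rho(x)$,
\[
|Du(x)\theta|\le\int\varphi(z)\frac{|f(x+\rho(x)z+r\theta)-f(x+\rho(x)z)|}r\dif z+C\eps\frac{m(x)}{\rho(x)}.
\]
Take $L^p$ norms with respect to $\eps r^{\eps-1}\dif r\dif\theta\dif x$ on $\{r<\eps\rho(x)\}$. The $p$-th power of the norm on the left is $\eps^\eps\iint\rho^\eps|Du\,\theta|^p\dif\theta\dif x$. The map $x\mapsto x+\rho(x)z$ is bi-Lipschitz with Jacobian at least $1-\eps$, and $r^{\eps-1-p}=r^{-4}$. By Jensen's inequality, the $p$-th power of the norm of the first term on the right is at most
\[
\eps\iint\varphi(z)\,G(x+\rho(x)z)\dif x\dif z\le\frac{\E_\eps(f)}{1-\eps}.
\]
For the second term, \eqref{eq:m} gives the bound $C\eps^pE\le C\eps^2\E_\eps(f)$.

Next, $|Dg\,\theta|\le|Du\,\theta|/|u|$, and $Dg(x)$ has a nontrivial kernel. Jensen's inequality on the circles of $\S^2$ around a vector of this kernel gives
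\[
\int_{\S^2}|Dg\,\theta|^p\dif\theta\ge e(g)^{\frac p2}\int_{\S^2}(\theta_2^2+\theta_3^2)^{\frac p2}\dif\theta.
\]
Since $\eps^\eps\to1$, we conclude that
\begin{equation}\label{eq:weighted}
\kappa\int_{\R^3}\rho^\eps e(g)^{\frac p2}\le(1+o(1))\,\E_\eps(f).
\end{equation}

Let $\Sigma=\{\rho^2e(g)>\eps^8\}$. On $\Sigma$ we have $\rho^\eps e(g)^{p/2}\ge\eps^{4\eps}e(g)^{3/2}$, which proves \eqref{eq:r1}. Outside $\Sigma$ we have $\rho\,e(g)^2\le\eps^2\rho^\eps e(g)^{p/2}$. By H\"older's inequality in Lorentz spaces \cite{O63}, \eqref{eq:weak} and \eqref{eq:weighted},
\begin{align*}
\|e(g)\|_{L^{3/2,2}(\R^3\setminus\Sigma)}&\aleq\|\rho^{-\frac12}\|_{L^{6,\infty}}\|\rho^{\frac12}e(g)\|_{L^2(\R^3\setminus\Sigma)}\\
&\aleq\bigl(\eps^{-5}\E_\eps(f)\bigr)^{\frac16}\,\eps\,\E_\eps(f)^{\frac12}.
\end{align*}
This is \eqref{eq:r2}.
\end{proof}

\section{Hopf degree estimates with the best constant}\label{s:hopf}

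\subsection*{Almost extremal forms}
We identify $2$-forms with vector fields, so that closed means divergence free. On $\R^3$ the helicity extends to the bounded quadratic form
\[
\Hel(B)=\int_{\R^3} B\cdot\curl(-\Delta)^{-1}B
\]
on $\dot H^{-1/2}$, and $L^{3/2}\subset L^{3/2,2}\subset\dot H^{-1/2}$ by \cite{O63}. We use the following case of the sharp curl--Sobolev inequality.

\begin{theorem}[Wang and Zhang \cite{WZ}]\label{th:WZ}
Every closed $2$-form $B\in L^{3/2}$ on $\S^3$, or equivalently on $\R^3$, satisfies
\[
|\Hel(B)|\le S\,\|B\|_{L^{3/2}}^2,\qquad S=(16\pi^2)^{-\frac13}.
\]
\end{theorem}

The description of the extremals is also due to Wang and Zhang. We need it with no regularity assumption, so we deduce it from the inequality by a balancing argument in the manner of \cite{H70,FL12}.

\begin{lemma}\label{la:ext}
If $B\in L^{3/2}$ is closed and $\Hel(B)=\int|B|^{3/2}=16\pi^2$, then $B=(h\circ\phi)^*\omega_{\S^2}$ for some $\phi\in\Mob$.
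\end{lemma}

\begin{proof}
We work on $\S^3\subset\R^4$. By Hersch's lemma we may assume that $\int x|B|^{3/2}=0$, after an orientation preserving M\"obius transformation. The Euler--Lagrange equation says that $A=|B|^{-1/2}B\in L^3$ satisfies $\curl A=B$. For $1\le i\le4$ consider
\[
B_t=\curl((1+tx_i)A)=(1+tx_i)B+t\,\nabla x_i\times A.
\]
Then $\Hel(B_t)=16\pi^2+t^2\int x_i^2|A|^3$. The two summands of $B_t$ are orthogonal, so the concavity of $r\mapsto r^{3/4}$ gives
\[
\int|B_t|^{\frac32}\le16\pi^2+\frac34t^2\int_{\{A\ne0\}}\Bigl(\frac12x_i^2|A|^3+\frac{|\nabla x_i\times A|^2}{|A|}\Bigr)+O(|t|^3).
\]
Apply Theorem~\ref{th:WZ} to $B_t$, let $t\to0$ and sum over $i$. Since $\sum_i|\nabla x_i\times A|^2=2|A|^2$, we obtain $\int|A|^3\le4\int|A|$.

Thus $\fint|A|\ge2$ while $\fint|A|^3=8$. This forces $|A|=2$ and $\curl A=2A$. The corresponding eigenspace of $\curl$ consists of the multiples of the rotated copies of $h^*\omega_{\S^2}$, and $|B|=4=|h^*\omega_{\S^2}|$.
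\end{proof}

Discarding the remainder \eqref{eq:r2} destroys closedness, so we need compactness for forms that are only almost closed. Call a sequence $(B_k)$ of $2$-forms on $\R^3$ \emph{admissible} if $\limsup\|B_k\|_{L^{3/2}}\le1$ and the distance in $\dot H^{-1/2}$ from $B_k$ to the closed forms tends to $0$. The next proof is a concentration-compactness argument \cite{L85}; compare \cite{FLo}.

\begin{lemma}\label{la:cc}
Let $(B_k)$ be admissible with $\Hel(B_k)\to S$. After pulling back by translations and dilations, a subsequence converges in $L^{3/2}$ to a closed form $B$ with $\|B\|_{L^{3/2}}=1$ and $\Hel(B)=S$.
\end{lemma}

\begin{proof}
Let $S^*\in[S,\infty)$ be the supremum of $\limsup\Hel(B_k)$ over all admissible sequences. By a diagonal argument, some admissible sequence has $\Hel(B_k)\to S^*$. We consider any such sequence, prove the conclusion for it, and show that $S^*=S$.

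Split $(-\Delta)^{-1/4}=c\int_0^\infty t^{-3/4}e^{t\Delta}\dif t$ at a point and optimize. With $M$ the maximal operator, this gives
\[
|(-\Delta)^{-\frac14}B_k|\aleq(MB_k)^{\frac34}\Bigl(\sup_{t>0}t\|e^{t\Delta}B_k\|_{L^\infty}\Bigr)^{\frac14}.
\]
The $L^2$ norm of the left-hand side is bounded below, so the supremum is too. After translations and dilations we therefore have $|e^\Delta B_k(0)|\ge c>0$. Along a subsequence, $B_k\rightharpoonup B\neq0$ and $|B_k|\rightharpoonup\beta$ in $L^{3/2}$. The form $B$ is closed, and $b=\int|B|^{3/2}\in(0,1]$.

Let $E_{k,j}=\{|x|\le j,\ |B_k|\le j\}$. We may assume that $\mathbf 1_{E_{k,j}}B_k\rightharpoonup B^j$ in $L^2$ for every $j$. By Rellich's theorem this convergence is strong in $\dot H^{-1/2}$. Moreover $|B^j|\le\beta$ and $\int_{|x|\le j}|B-B^j|\le j^{-1/2}$, so $B^j\to B$ in $L^{3/2}$. Hence, if $j_k\to\infty$ slowly enough and $E_k=E_{k,j_k}$, then $\mathbf 1_{E_k}B_k\to B$ in $\dot H^{-1/2}$.

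The remainder $R_k=B_k-\mathbf 1_{E_k}B_k$ tends weakly to $0$, and its distance to the closed forms tends to $0$. By lower semicontinuity $\liminf\int_{E_k}|B_k|^{3/2}\ge b$, so $\limsup\int|R_k|^{3/2}\le1-b$. Theorem~\ref{th:WZ} and the definition of $S^*$ give
\[
S^*=\Hel(B)+\lim_{k\to\infty}\Hel(R_k)\le Sb^{\frac43}+S^*(1-b)^{\frac43}.
\]
This forces $b=1$ and $S^*=S=\Hel(B)$. Strong convergence follows from the uniform convexity of $L^{3/2}$.
\end{proof}

\subsection*{Almost extremal maps}
Large degrees will be excluded because a blow-up would produce a local isometry from the plane to the sphere.

\begin{proof}[Proof of Proposition~\ref{pr:comp}]
After a reflection we may assume that $d_k>0$. Let $g_k$ and $\Sigma_k$ be given by Proposition~\ref{pr:reg}, and put
\[
\lambda_k=\sqrt{d_k},\qquad B_k=\lambda_k^{-1}g_k^*\omega_{\S^2},\qquad e_k=\lambda_k^{-1}e(g_k)\ge|B_k|.
\]
Then $\Hel(B_k)=16\pi^2$. Since $12\pi^4=16\pi^2\kappa$, estimates \eqref{eq:r1} and \eqref{eq:r2} yield
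\[
\limsup_{k\to\infty}\int_{\Sigma_k}e_k^{\frac32}\le16\pi^2,\qquad\|e_k\|_{L^{3/2,2}(\R^3\setminus\Sigma_k)}\to0.
\]
So Lemma~\ref{la:cc} applies to $(16\pi^2)^{-2/3}\mathbf 1_{\Sigma_k}B_k$. We translate and dilate $f_k$, $g_k$ and $\Sigma_k$ accordingly, which preserves \eqref{eq:r1}--\eqref{eq:r3}. By Lemma~\ref{la:ext},
\[
\mathbf 1_{\Sigma_k}B_k\to B=(h\circ\phi)^*\omega_{\S^2}\quad\text{in }L^{3/2}(\R^3).
\]
Furthermore $\int_{\Sigma_k}(e_k-|B_k|)^{3/2}\le\int_{\Sigma_k}(e_k^{3/2}-|B_k|^{3/2})\to0$. Consequently
\begin{equation}\label{eq:conv}
B_k\to B\quad\text{and}\quad e_k\to|B|\qquad\text{in }L^{5/4}_{\mathrm{loc}}(\R^3).
\end{equation}

We use the following observation twice. Suppose that Lipschitz maps $\tilde g_k$ into $\S^2$ satisfy $\tilde g_k^*\omega_{\S^2}\to\tilde B$ and $e(\tilde g_k)\to|\tilde B|$ in $L^{5/4}_{\mathrm{loc}}$, where $\tilde B$ is smooth and nowhere zero. A subsequence converges to some $g$, weakly in $W^{1,5/2}_{\mathrm{loc}}$ and almost everywhere. By the weak continuity of $2\times2$ minors, $g^*\omega_{\S^2}=\tilde B$. By lower semicontinuity, $e(g)\le|\tilde B|$. Hence $g$ is locally Lipschitz and, almost everywhere, $Dg$ vanishes on the line $\ker\tilde B$ and is $|\tilde B|^{1/2}$ times an isometry on its orthogonal complement. The orientation of this isometry is prescribed by $\tilde B$.

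Suppose first that $\lambda_k\to\infty$ along a subsequence. By \eqref{eq:conv} and averaging, there are cubes $x_k+\lambda_k^{-1/2}(0,1)^3\subset(0,1)^3$ on which the mean of
\[
|B_k-B|^{\frac54}+\bigl|e_k-|B|\bigr|^{\frac54}
\]
tends to $0$. We may assume that $x_k\to x_0$. The observation applies to $\tilde g_k(y)=g_k(x_k+\lambda_k^{-1/2}y)$ on $(0,1)^3$, with the constant form $\tilde B=B(x_0)\ne0$. The limit depends on two variables only, and solves the Cauchy--Riemann equations in these variables. It is therefore smooth and, after a dilation, a local isometry from a plane domain to $\S^2$. This contradicts Gauss's theorem.

We may thus assume that $\lambda_k=\lambda$ is constant, and apply the observation to $g_k$ with $\tilde B=\lambda B$. The limit $g$ is constant on the fibres of $h\circ\phi$ in $\R^3$, which are connected. So $g=\psi\circ h\circ\phi$, where $\psi:\S^2\to\S^2$ is Lipschitz and $D\psi$ is almost everywhere $\sqrt\lambda$ times an orientation preserving isometry. Again $\psi$ is holomorphic. Comparing curvatures, we find that $\lambda=1$ and that $\psi$ is a rotation. Since $ah(x)\bar a=h(ax)$ for $a\in\S^3$, we get $g\in h\circ\Mob$.

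Finally, $g$ is not constant on any ball, so \eqref{eq:r3} gives $f_k-g_k\to0$ in $L^1_{\mathrm{loc}}(\R^3)$. Hence $f_k\to g$ in $L^2(\S^3)$, and $\delta(f_k)\to0$.
\end{proof}

\subsection*{The energy near the Hopf fibration}
We return to $\S^3$. For $\theta\in\S^2$ and $0<t<\pi$ let
\[
\nabla f(x,\theta,t)=\frac{f(xe^{t\theta})-f(x)}t,
\]
and let $X_\theta f(x)$ be its limit as $t\to0$. In polar coordinates,
\[
\E_\eps(f)=\int|\nabla f|^p\dif\nu_\eps,\qquad\dif\nu_\eps=\frac{\eps\,t^p\sin^2t}{(2\sin\frac t2)^6}\dif t\dif\theta\dif x.
\]
As $\eps\to0$, the measure in the variable $t$ converges weakly to the Dirac mass at $0$. Define the convex functional
\[
\Phi_\eps(w)=\int\bigl(|\nabla h+\nabla w|^p-|\nabla h|^p-p|\nabla h|^{p-2}\nabla h\cdot\nabla w\bigr)\dif\nu_\eps.
\]

For $r>0$, the integral over $\{y:|x-y|>r\}$ of
\[
|h(x)-h(y)|^{p-2}(h(x)-h(y))\,|x-y|^{-6}
\]
is a multiple of $h(x)$, with a factor independent of $x$. To see this, write $y=xq$ and use the symmetry $q\mapsto\qi q\qi^{-1}$. Letting $r\to0$, we get
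\[
\int|\nabla h|^{p-2}\nabla h\cdot\nabla w\dif\nu_\eps=\Lambda_\eps\int_{\S^3} h\cdot w
\]
for smooth $w$. The choice $w=h$ shows that $\Lambda_\eps=\E_\eps(h)/(2\pi^2)\to8\kappa$. If $|h+w|=1$, then $2h\cdot w=-|w|^2$, and so
\begin{equation}\label{eq:exp}
\E_\eps(h+w)-\E_\eps(h)=\Phi_\eps(w)-\tfrac p2\Lambda_\eps\|w\|_{L^2}^2.
\end{equation}

The Hessian of $a\mapsto|a|^p$ is jointly continuous in $a$ and $p\ge3$. Hence, if $\eps_k,\sigma_k\to0^+$ and $v_k\to v$ in $C^1$, then
\begin{equation}\label{eq:lim}
\sigma_k^{-2}\Phi_{\eps_k}(\sigma_kv_k)\to\tfrac32Q(v),
\end{equation}
where
\[
Q(v)=\int_{\S^3}\int_{\S^2}\Bigl(|X_\theta h||X_\theta v|^2+\frac{(X_\theta h\cdot X_\theta v)^2}{|X_\theta h|}\Bigr)\dif\theta\dif x.
\]
Let $\K$ be the space of maps $Dh\,Y$, where $Y$ is a conformal vector field on $\S^3$. The limit energy $\iint|X_\theta f|^3$ is not a multiple of the $3$-energy studied in \cite{R98}, so we check its nondegeneracy directly.

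\begin{lemma}\label{la:Q}
There is $c_2>0$ such that $Q(v)\ge(8\kappa+c_2)\|v\|_{L^2}^2$ for every smooth $v:\S^3\to\R^3$ that satisfies $v\cdot h=0$ pointwise and is $L^2$-orthogonal to $\K$.
\end{lemma}

\begin{proof}
Write $v(x)=x\,\alpha(x)\qj\,\bar x$ and $\theta=\theta_1\qi+\zeta\qj$, with $\alpha$ and $\zeta$ complex. Let $X_1,X_2,X_3$ be the fields $X_\theta$ for $\theta=\qi,\qj,\qi\qj$, and set $Z=\frac12(X_2-\qi X_3)$ and $\bar Z=\frac12(X_2+\qi X_3)$. Then
\begin{gather*}
\bar x(X_\theta h)x=-2\qi\zeta\qj,\qquad\bar x(X_\theta v)x=2\im(\alpha\bar\zeta)\,\qi+\beta\qj,\\
\beta=\theta_1(X_1+2\qi)\alpha+\zeta Z\alpha+\bar\zeta\bar Z\alpha.
\end{gather*}
The integrand of $Q$ is thus
\[
2|\zeta|\bigl(4(\im\alpha\bar\zeta)^2+|\beta|^2\bigr)+2|\zeta|^{-1}(\im\bar\zeta\beta)^2.
\]
Average over the argument of $\zeta$, and use $\int|\zeta|^3\dif\theta=\kappa$ and $\int\theta_1^2|\zeta|\dif\theta=\kappa/3$. For $q(\alpha)=\kappa^{-1}Q(v)-8\|v\|_{L^2}^2$ this gives
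\[
q(\alpha)=\int\Bigl(|(X_1+2\qi)\alpha|^2+2|Z\alpha|^2+3|\bar Z\alpha|^2-4|\alpha|^2\Bigr)+2\int(\im Z\alpha)^2.
\]

The complex spherical harmonics of degree $l$ split into spaces $V_{l,\mu}$ of dimension $l+1$, $\mu=-l,-l+2,\dots,l$, on which $X_1=\qi\mu$. We have $[X_1,Z]=2\qi Z$ and $[Z,\bar Z]=\qi X_1$, and $-\sum X_j^2=l(l+2)$ in degree $l$. It follows that $ZV_{l,\mu}\subset V_{l,\mu+2}$ and that, for a unit vector $\alpha\in V_{l,\mu}$,
\[
4\|Z\alpha\|_{L^2}^2=l(l+2)-\mu(\mu+2),\qquad4\|\bar Z\alpha\|_{L^2}^2=l(l+2)-\mu(\mu-2).
\]
So the first integral in $q$ is diagonal, with eigenvalues
\[
q_{l,\mu}=\tfrac54l(l+2)-\tfrac14\mu^2+\tfrac92\mu\ \ge\ q_{l,-l}=l(l-2).
\]
The second integral is nonnegative and does not couple different degrees $l$. We examine each degree.
\begin{itemize}
\item For $l=0$, $q$ vanishes. This space has real dimension $2$.
\item For $l=1$, write $\alpha=\alpha_{-1}+\alpha_1$. Then $Z\alpha=Z\alpha_{-1}\in V_{1,1}$, so $\int(Z\alpha)^2=0$ and $2\int(\im Z\alpha)^2=\|\alpha_{-1}\|_{L^2}^2$. Thus $q(\alpha)=8\|\alpha_1\|_{L^2}^2$, with a kernel of real dimension $4$.
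\item For $l=2$, the eigenvalues are $0$, $10$ and $18$. The kernel consists of those $\alpha\in V_{2,-2}$ for which $Z\alpha\in V_{2,0}$ is real valued. It has real dimension $3$.
\item For $l\ge3$, $q(\alpha)\ge3\|\alpha\|_{L^2}^2$.
\end{itemize}
Hence $q\ge0$, its kernel has dimension $9$, and $q$ is coercive on the orthogonal complement of the kernel.

It remains to show that this kernel is $\K$. Applying \eqref{eq:exp} and \eqref{eq:lim} to $h$ composed with the flow of $Y$, we see that $q$ vanishes on $\K$. The conformal fields form a space of dimension $10$. If $Dh\,Y=0$, then $Y=\psi X_1$ for some function $\psi$. As $X_1$ is a Killing field, the symmetric product of $X_1$ and the gradient of $\psi$ is a multiple of the metric. It has rank at most $2$, so it vanishes and $\psi$ is constant. Thus $\dim\K=9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loc}]
Otherwise there are $\eps_k\to0$ and maps $f_k$ with $\delta(f_k)\to0$ and
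\[
\E_{\eps_k}(f_k)<\E_{\eps_k}(h)+\delta(f_k)^2/k.
\]
We may assume that $f_k\to h$ in $L^2$.

We may also assume that $f_k-h\perp\K$. Indeed, let $Y$ range over a complement of $\R X_1$ in the conformal fields, and let $\Theta(Y,f)$ be the orthogonal projection of $f\circ\exp Y$ onto $\K$. A change of variables shows that $\Theta$ is of class $C^1$ for $f\in L^2$. Moreover $\Theta(0,h)=0$, and $\partial_Y\Theta(0,h)$ is the isomorphism $Y\mapsto Dh\,Y$. The implicit function theorem gives $Y_k\to0$ with $\Theta(Y_k,f_k)=0$, and we replace $f_k$ by $f_k\circ\exp Y_k$.

Write $f_k=h+\sigma_kv_k$ with $\|v_k\|_{L^2}=1$. Then $0<\sigma_k\to0$ and $\sigma_k\ge\delta(f_k)$, so \eqref{eq:exp} gives
\begin{equation}\label{eq:ub}
\limsup_{k\to\infty}\sigma_k^{-2}\Phi_{\eps_k}(\sigma_kv_k)\le\tfrac32\cdot8\kappa.
\end{equation}

We claim that $(v_k)$ is precompact in $L^2$. By the convexity of $r\mapsto r^{p/2}$,
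\[
\Phi_\eps(w)\ge\frac p2\int|\nabla h|^{p-2}|\nabla w|^2\dif\nu_\eps,
\]
and $|\nabla h|=2|\zeta|\frac{\sin t}t$ for $\theta=\theta_1\qi+\zeta\qj$. So \eqref{eq:ub} implies $\int_{|\zeta|\ge1/2}I_k(\theta)\dif\theta\le C$, where
\[
I_k(\theta)=\eps_k\int_0^1\|v_k(\cdot\,e^{t\theta})-v_k\|_{L^2}^2\,t^{\eps_k-3}\dif t.
\]
For a nonzero integer $\mu$ and $\eps\le1$,
\[
\eps\int_0^1|e^{\qi\mu t}-1|^2t^{\eps-3}\dif t\gtrsim|\mu|^{2-\eps}\ge|\mu|,\qquad|e^{\qi\mu t}-1|^2\le2|\mu t|.
\]
Expanding $v_k(xe^{t\theta})$ in a Fourier series in $t$, we deduce that
\[
\|v_k(\cdot\,e^{t\theta})-v_k\|_{L^2}^2\aleq|t|\,I_k(\theta).
\]
Fix three small caps in $\{|\zeta|\ge\frac12\}$ with linearly independent centres. In each of them choose a point $\theta^j$, depending on $k$, with $I_k(\theta^j)\le C$. By the inverse function theorem, every $a$ in a fixed neighbourhood of $1$ in $\S^3$ equals $e^{t_1\theta^1}e^{t_2\theta^2}e^{t_3\theta^3}$ with $|t_j|\aleq|a-1|$. Thus $\|v_k(\cdot\,a)-v_k\|_{L^2}^2\aleq|a-1|$ uniformly in $k$, and the claim follows from the Kolmogorov--Riesz theorem.

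Along a subsequence, $v_k\to v$ in $L^2$ with $\|v\|_{L^2}=1$ and $v\perp\K$. Since $2h\cdot v_k=-\sigma_k|v_k|^2$, we also have $h\cdot v=0$.

We pass to the limit by averaging, as in \cite{P04}. For $a\in\S^3$ let $(L_aw)(x)=\bar a\,w(ax)\,a$. These isometries of $L^2$ fix $h$. They preserve $\Phi_\eps$, the space $\K$ and the condition $h\cdot w=0$. If $\chi$ is a smooth probability density on $\S^3$, then $L=\int\chi(a)L_a\dif a$ has a smooth kernel, so $Lv_k\to Lv$ in $C^1$. By convexity, $\Phi_{\eps_k}(\sigma_kLv_k)\le\Phi_{\eps_k}(\sigma_kv_k)$. Lemma~\ref{la:Q}, \eqref{eq:lim} and \eqref{eq:ub} now give
\[
(8\kappa+c_2)\|Lv\|_{L^2}^2\le Q(Lv)\le8\kappa.
\]
As $\chi$ concentrates at $1$ we have $Lv\to v$ in $L^2$, which is a contradiction.
\end{proof}

\section{Whitehead integral estimates}\label{s:an}

In this section $\ell=2n$, $m=4n-1$ and $p=m/s$. Let $U$ be the harmonic extension of $f:\S^m\to\R^{\ell+1}$ to the unit ball, and let $F(x,t)=U((1-t)x)$ on $\S^m\times[0,1]$. For a form $\sigma$ on $\R^{\ell+1}$ write $F^*\sigma=\sigma_t+dt\wedge\hat\sigma_t$, where $\sigma_t$ and $\hat\sigma_t$ are forms on $\S^m$. Then
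\begin{equation}\label{eq:cartan}
\partial_t\sigma_t=d\hat\sigma_t+\widehat{d\sigma}_t,
\end{equation}
and $\sigma_1=0$ if $\sigma$ has positive degree. The next lemma is a computation with iterated integrals in the sense of Chen \cite{C77}. It uses twice that $\R^{\ell+1}$ carries no nonzero form of degree $2\ell$.

\begin{lemma}\label{la:chen}
If $\omega$ is a smooth $\ell$-form with $\|d\omega\|_{L^\infty}\le1$ and $f^*\omega=d\eta$, then
\begin{multline*}
|\Hel(f^*\omega)|\aleq\Bigl\|\int_0^1|DF(\cdot,\tau)|^{\ell+1}\dif\tau\Bigr\|_{L^{m/\ell}(\S^m)}^2\\
+\int_{\S^m}\int_0^1\!\!\int_0^t|F(x,t)-F(x,\tau)|\,|DF(x,t)|^\ell\,|DF(x,\tau)|^{\ell+1}\dif\tau\dif t\dif x.
\end{multline*}
\end{lemma}

\begin{proof}
For an $\ell$-form $\sigma$ and an $(\ell+1)$-form $\gamma$ with $f^*\gamma=0$, set
\[
J_t\gamma=\int_0^t\hat\gamma_\tau\dif\tau,\qquad T(\sigma,\gamma)=\int_0^1\Bigl(\int_{\S^m}\hat\sigma_t\wedge J_t\gamma\Bigr)\dif t.
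\]
By \eqref{eq:cartan}, $dJ_t\gamma=\gamma_t$ and
\[
\Omega_t:=\omega_t-J_td\omega=d\Bigl(\eta+\int_0^t\hat\omega_\tau\dif\tau\Bigr).
\]
Since $\ell$ is even, $\frac{d}{dt}\Hel(\Omega_t)=2\int\hat\omega_t\wedge\Omega_t$. Since $\omega\wedge\omega=0$, we have $\hat\omega_t\wedge\omega_t=0$. Integrating in $t$ gives
\begin{equation}\label{eq:id}
\Hel(f^*\omega)=\Hel(J_1d\omega)+2\,T(\omega,d\omega).
\end{equation}
By Hodge theory and the Sobolev embedding, an exact $\ell$-form $B$ has a primitive whose $L^{m/(\ell-1)}$ norm is at most $C\|B\|_{L^{m/\ell}}$. So $|\Hel(B)|\aleq\|B\|_{L^{m/\ell}}^2$, which bounds the first term in \eqref{eq:id}.

For the second term, let $\alpha$ be an $(\ell-1)$-form. By \eqref{eq:cartan} and Stokes' theorem,
\[
\int_{\S^m}\widehat{d\alpha}_t\wedge J_t\gamma=\frac d{dt}\int_{\S^m}\alpha_t\wedge J_t\gamma+\int_{\S^m}(\hat\alpha_t\wedge\gamma_t-\alpha_t\wedge\hat\gamma_t).
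\]
The last integrand vanishes because $\alpha\wedge\gamma=0$. As $J_0\gamma=0$ and $\alpha_1=0$, we get $T(d\alpha,\gamma)=0$.

Let $(\chi_j)$ be a locally finite smooth partition of unity on $\R^{\ell+1}$, with $\chi_j$ supported in $\B_r(y_j)$. The Poincar\'e lemma centred at $y_j$ gives a form $\omega^j$ with $d\omega^j=d\omega$ and $|\omega^j(y)|\aleq|y-y_j|$. Since $\omega-\omega^j$ is exact and $f^*(\chi_jd\omega)=0$,
\[
T(\omega,d\omega)=\sum_jT(\omega^j,\chi_jd\omega).
\]
Where $\chi_j(F(x,\tau))\ne0$ we have $|\omega^j(F(x,t))|\aleq|F(x,t)-F(x,\tau)|+r$. Sum over $j$ and let $r\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:an}]
We may assume that $\|d\omega\|_{L^\infty}\le1$, by homogeneity, and that $M=[f]_{\mathrm{BMO}}>0$.

We may also assume that $\omega$ is smooth. Indeed, approximate $d\omega$ locally uniformly by smooth forms $\gamma_j$, bounded by $1$, that vanish wherever $d\omega$ does. These forms have top degree, so $f^*\gamma_j=0$. With $\mathcal P$ the Poincar\'e homotopy operator, add to $\mathcal P\gamma_j$ a mollification of the closed form $\omega-\mathcal Pd\omega$. This gives smooth forms $\omega_j\to\omega$ with $d\omega_j=\gamma_j$, and $\Hel(f^*\omega_j)\to\Hel(f^*\omega)$.

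Recall the standard bounds $t|DF(x,t)|\aleq M\aleq[f]_{W^{s,p}}$. The function $N(x)=\sup_tt^{1-s}|DF(x,t)|$ satisfies $\|N\|_{L^p}\aleq[f]_{W^{s,p}}$. For $s<1$ this follows from the Poisson formula and H\"older's inequality:
\[
|DF(x,t)|\aleq\int_{\S^m}\frac{|f(y)-f(x)|}{(t+|x-y|)^{m+1}}\dif y\aleq t^{s-1}\Bigl(\int_{\S^m}\frac{|f(y)-f(x)|^p}{|x-y|^{2m}}\dif y\Bigr)^{\frac1p}.
\]
For $s=1$ it follows from the maximal theorem for the harmonic function $DU$, since $\|DU\|_{L^m(\S^m)}\aleq\|Df\|_{L^m}$.

Points where $N(x)=0$ do not contribute to the integrals in Lemma~\ref{la:chen}. Elsewhere set $\rho(x)=(M/N(x))^{1/s}$ and $\psi(t)=\min\{t^{s-1},t^{-1}\}$. For $\tau<t$,
\[
|DF(x,t)|\aleq\frac M\rho\,\psi\Bigl(\frac t\rho\Bigr),\qquad|F(x,t)-F(x,\tau)|\aleq M\Bigl(1+\log^+\frac t\rho\Bigr).
\]
Because $(1-s)(\ell+1)<1$ and $\ell\ge2$, the functions $\psi^{\ell+1}$ and $(1+\log^+t)\psi^\ell$ are integrable on $(0,\infty)$. Moreover
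\[
\int_{\S^m}\rho^{-m}\aleq X:=\bigl([f]_{W^{s,p}}/M\bigr)^p.
\]
Lemma~\ref{la:chen} therefore gives
\[
|\Hel(f^*\omega)|\aleq M^{2\ell+2}\bigl(X^{\frac{2\ell}m}+X\bigr).
\]
Since $X\gtrsim1$ and $2\ell>m$, the first term dominates, and \eqref{eq:an} follows.
\end{proof}

\section{Sharpness of the restrictions on \texorpdfstring{$s$}{s}}\label{s:sharp}

We first show that Theorem~\ref{th:main} needs a lower bound on $s$. As for circle maps \cite{MMSa}, the instability comes from harmonics of degree three.

\begin{proposition}\label{pr:unst}
If $0<s\le\frac3{14}$, there are smooth maps $f:\S^3\to\S^2$, arbitrarily close to $h$ in $C^\infty$, with $[f]_{W^{s,3/s}}<[h]_{W^{s,3/s}}$. In particular \eqref{eq:main} fails.
\end{proposition}

\begin{proof}
For a tangent field $V$ on $\S^2$ let $g_t(a)=(a+tV(a))/|a+tV(a)|$. Put $c=a\cdot b=1-2u$. The second derivative of $|g_t(a)-g_t(b)|^p$ at $t=0$ is $p|a-b|^{p-2}W_V$, where
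\begin{multline*}
W_V=|V(a)-V(b)|^2+(p-2)\frac{(b\cdot V(a)+a\cdot V(b))^2}{2(1-c)}\\
-(1-c)\bigl(|V(a)|^2+|V(b)|^2\bigr).
\end{multline*}
Take a real basis $(Y_j)$ of the spherical harmonics of degree $3$ with $\sum_jY_j(a)Y_j(b)=P(c)=\frac12(5c^3-3c)$, and let $V_j$ be the gradient of $Y_j$. Differentiating this identity gives
\begin{gather*}
\sum_j|V_j(a)|^2=12,\qquad\sum_j(b\cdot V_j(a))^2=6(1-c^2),\\
\sum_jV_j(a)\cdot V_j(b)=(1+c^2)P'-c(1-c^2)P'',\\
\sum_j(b\cdot V_j(a))(a\cdot V_j(b))=(1-c^2)^2P''-c(1-c^2)P'.
\end{gather*}
Hence $\sum_jW_{V_j}=12u\,w(u)$ with
\[
w(u)=p(1-u)(17-45u+30u^2)-14+40u-30u^2.
\]
By Lemma~\ref{la:h}, the sum over $j$ of the second derivatives of $[g_t\circ h]_{W^{s,p}}^p$ at $t=0$ is a positive multiple of
\begin{align*}
\frac16\int_0^1u^{\frac{p-5}2}(3-u)w(u)\dif u&=\frac{37}{p-3}-\frac{23}{p-1}-\frac{139}{p+1}+\frac{175}{p+3}-\frac{50}{p+5}\\
&=-\frac{16\,(3p^3-16p^2-350p+225)}{(p^2-1)(p^2-9)(p+5)}.
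\end{align*}
This is negative for $p\ge14$. So one of the second derivatives is negative, and for small $t$ one of the maps $g_{\pm t}\circ h$ has smaller energy than $h$.
\end{proof}

The last proposition completes the proof of Theorem~\ref{th:an}. The case $s<\frac{2n}{2n+1}$ is in \cite{SVS}. To reach the endpoint, we insert a lacunary sum of the type used in \cite{SY99,BN11} into the Whitehead product construction of \cite[Section 4]{SVS}.

\begin{proposition}
Let $0<s\le\frac{2n}{2n+1}$ and $\omega=y^0\,dy^1\wedge\dots\wedge dy^{2n}$. There are smooth maps $f_N:\S^{4n-1}\to\R^{2n+1}$, bounded in $L^\infty\cap W^{s,\frac{4n-1}s}$, such that $f_N^*\omega$ is exact and $|\Hel(f_N^*\omega)|\to\infty$.
\end{proposition}

\begin{proof}
Let $\ell=2n$. The kernel of the critical seminorm does not depend on $s$, and the maps will be uniformly bounded. So it suffices to treat $s=\frac\ell{\ell+1}$. Then $p=(2\ell-1)/s>\ell+1$.

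For $g\in C_c^\infty((0,1)^\ell,\R^{\ell+1})$, the quantity $V(g)=\int_{\R^\ell} g^*\omega$ is multilinear and alternating in the components of $g$. Fix such a map $\varphi$ with $V(\varphi)=1$, and for $\lambda\in\mathbb N$ set
\[
\varphi_\lambda(x)=\lambda^{-s}\sum_{z\in\{0,\dots,\lambda-1\}^\ell}\varphi(\lambda x-z).
\]
Then $V(\varphi_\lambda)=1$. Also $\|\varphi_\lambda(\cdot+\xi)-\varphi_\lambda\|_{L^p}\aleq\lambda^{-s}\min\{1,\lambda|\xi|\}$. So the seminorm $[\varphi_\lambda]_{W^{s,p}(\R^\ell)}$, with the usual kernel $|x-y|^{-\ell-sp}$, is bounded.

Fix $g$ and $a>0$, and let $\lambda\to\infty$. Then $\varphi_\lambda\to0$ uniformly, and the Brezis--Lieb lemma \cite{BL83} gives
\[
[g+a\varphi_\lambda]_{W^{s,p}(\R^\ell)}^p\le[g]_{W^{s,p}(\R^\ell)}^p+Ca^p+o(1).
\]
Consider a term of $V(g+a\varphi_\lambda)$ that contains $j$ components of $\varphi_\lambda$, with $1\le j\le\ell$. By alternation we may leave one of them undifferentiated, so the term is $O(\lambda^{j(1-s)-1})=o(1)$. Hence
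\[
V(g+a\varphi_\lambda)=V(g)+a^{\ell+1}+o(1).
\]
Start from $0$ and repeat this step $N$ times with $a=N^{-1/p}$. We obtain maps $g_N$ with
\[
\|g_N\|_{L^\infty}\le1,\qquad[g_N]_{W^{s,p}(\R^\ell)}\le C,\qquad V(g_N)\ge N^{1-\frac{\ell+1}p}-1\to\infty.
\]
After a fixed dilation, $g_N$ is supported in $\B_{1/2}(0)$.

On $\S^{4n-1}\subset\R^\ell\times\R^\ell$ define $f_N(x_+,x_-)=g_N(x_+)+g_N(x_-)$. The two summands have disjoint supports. On $\{|x_\pm|\le\frac34\}$, the map $(x_\pm,x_\mp/|x_\mp|)$ is bi-Lipschitz onto the product of a ball and $\S^{\ell-1}$. Integrating out the second factor shows that $(f_N)$ is bounded in $W^{s,p}(\S^{4n-1})$.

Write $g_N^*\omega=d\alpha$ on $\R^\ell$, and let $\alpha_\pm$ be the pullback of $\alpha$ by $x_\pm$. Then $f_N^*\omega=d(\alpha_++\alpha_-)$ and $\alpha_\pm\wedge d\alpha_\pm=0$, so $\Hel(f_N^*\omega)=2\int\alpha_-\wedge d\alpha_+$. The region $\{|x_+|\le|x_-|\}$ contains the support of $d\alpha_+$, and $d\alpha_-$ vanishes on it. Its boundary is the product of two spheres of radius $1/\sqrt2$. By Stokes' theorem,
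\[
|\Hel(f_N^*\omega)|=2\Bigl(\int_{|x|=1/\sqrt2}\alpha\Bigr)^2=2V(g_N)^2\to\infty.\qedhere
\]
\end{proof}

\end{document}
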